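# A short proof of Athanasiadis's theorem on the connectivity of polytope skeleta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two $k$-faces of a convex $d$-polytope when they lie in a common $(k+1)$-face. Athanasiadis proved that the least possible connectivity of this graph is $(k+1)(d-k)$, except for $k=d-2$, when it is $d$. His proof needs separate arguments for $k=1$, $k=2$, $k\ge3$ and $k=d-2$. We replace all four by one recursive inequality with a short counting proof. The inequality also explains the exception.

## 1. Introduction

For a convex $d$-polytope $P$ and $0\le k\le d-1$, let $\mathcal G_k(P)$ be the graph whose nodes are the $k$-faces of $P$, two being adjacent if some $(k+1)$-face contains both. Thus $\mathcal G_0(P)$ is the usual graph of $P$.

A *separator* of a graph is a set of nodes whose deletion leaves at least two components. A graph is *$m$-connected* if it has more than $m$ nodes and every separator has at least $m$ elements. Let $m_k(d)$ be the largest $m$ such that $\mathcal G_k(P)$ is $m$-connected for every $d$-polytope $P$.

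**Theorem 1** (Athanasiadis [1]). *For $0\le k\le d-1$,*
$$
m_k(d)=\begin{cases} d & \text{if } k=d-2,\\ (k+1)(d-k) & \text{otherwise.}\end{cases}
$$

**Previous work.** The case $k=0$ is Balinski's theorem [2], which has several proofs; see [5]. Sallee [6] proved $(k+1)(d-k)-k\le m_k(d)\le(k+1)(d-k)$, as recorded in [1, Remark 1.2].

Hathcock and Yu [3] gave a short proof of $(d-k)$-connectivity when deleting a $k$-face also deletes every $(k+1)$-face containing it. Lee [4] recently generalized their result. These theorems concern a different notion of deletion and do not give Theorem 1.

The simplest proof of Theorem 1 that I know in the literature is the original one. (Wotzlaw's thesis [7] studies these graphs for more general cell complexes; I have not been able to consult it.) The proof in [1] constructs walks that avoid the deleted faces, using four arguments:

- for $k=d-2$, polarity and rerouting;
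- for $k=1$, an analysis of bad vertices and edges, with further cases at the ends of the walk;
- for $k=2$, a different analysis of bad vertices and edges;
- for $k\ge3$, a binomial lower bound on face numbers and an affine dependence count.

**What is new.** We prove, by one argument for all $1\le k\le d-2$, that
$$
m_k(d)\ \ge\ \min\Big\{\frac{k+1}{k},\ \frac{d}{k+1}\Big\}\; m_{k-1}(d-1).
$$
Starting from Balinski's theorem, this gives all the nontrivial lower bounds in Theorem 1. The second ratio is smaller than the first exactly when $k=d-2$, which accounts for the exception. The proof also identifies the separators of size $(k+1)(d-k)$ when $2\le k\le d-3$ (Section 5). I have not seen that result stated before.

From [1] I keep the induction through vertex figures, the affine form of Balinski's theorem, and the idea of counting deleted faces at affinely independent vertices. The simplification comes from colouring the two sides of a separator and bounding its size directly. In particular, a new count at an edge whose ends have different colours removes the need to treat small $k$ separately. No result of [1] is used, and Balinski's theorem is proved below.

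## 2. Preliminaries

We use only the following textbook facts [8, Lectures 2 and 3].

- **(P1)** The faces of a $d$-polytope $P$ containing a vertex $v$ correspond to the faces of a $(d-1)$-polytope $P/v$, the vertex figure. The correspondence preserves inclusion and lowers dimension by one.
- **(P2)** For $k<d$, a $k$-face lies in at least $d-k$ faces of dimension $k+1$, and is the intersection of any two of them. A $(k+1)$-polytope has at least $k+2$ facets, and at least $k+1$ through each vertex.
- **(P3)** Every face $F$ equals $P\cap\operatorname{aff}F$. Hence $k+1$ affinely independent points lie in at most one $k$-face.
- **(P4)** The graph of a polytope is connected. A vertex that does not maximize a given affine function has a neighbour where the function is larger.

Here is Balinski's theorem, with its usual proof [8, §3.5].

**Lemma 2.** *Every separator of the graph of a $d$-polytope $P\subset\mathbb R^d$ contains $d$ affinely independent points.*

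*Proof.* Let $W$ be a set of vertices containing no $d$ affinely independent points, and let $x,y$ be vertices outside $W$. Then $W\cup\{x\}$ lies in a hyperplane $\{f=0\}$. Choose the sign of the affine function $f$ so that $f(y)\ge0$ and $\max_P f>0$. By (P4), there are $f$-increasing paths from $x$ and from $y$ to the face where $f$ is maximal, and their ends can be joined within that face. Every vertex used, except possibly $x$ and $y$, has $f>0$ and so lies outside $W$. Thus $W$ is not a separator. ∎

## 3. The recursion

**Proposition 3.** *Let $1\le k\le d-2$, put $b=d-k$, and let $c$ be an integer with $1\le c\le kb$. Suppose that $\mathcal G_{k-1}(Q)$ is $c$-connected for every $(d-1)$-polytope $Q$. If $P$ is a $d$-polytope and $U$ is a separator of $\mathcal G_k(P)$, then*
$$
|U|\ \ge\ \min\Big\{\frac{k+1}{k},\ \frac{d}{k+1}\Big\}\;c .
$$

*Proof.* Colour the $k$-faces in one component of $\mathcal G_k(P)-U$ red, and those in the other components blue. No $(k+1)$-face has both a red and a blue facet.

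Call a vertex of $P$ *red* if it lies in a red face and in no blue face. Define *blue* vertices symmetrically, and call all other vertices *neutral*. Call an edge *mixed* if it has a red end and a blue end.

Suppose a vertex $v$ lies in fewer than $c$ members of $U$. Since $\mathcal G_{k-1}(P/v)$ is $c$-connected, the remaining $k$-faces through $v$ form a nonempty connected subgraph of $\mathcal G_k(P)-U$. So $v$ is red or blue. In other words,
$$
\text{every neutral vertex lies in at least } c \text{ members of } U. \tag{1}
$$

**Case 1: there is no red vertex, or no blue vertex.** Say there is no red vertex. Choose $k+1$ affinely independent vertices of a red face. They are all neutral, and by (P3) each member of $U$ contains at most $k$ of them. By (1),
$$
k\,|U|\ge(k+1)\,c .
$$

**Case 2: there are red and blue vertices, but no mixed edge.** Then the neutral vertices separate the graph of $P$. By Lemma 2, some $d$ of them are affinely independent. Each member of $U$ contains at most $k+1$ of these. By (1),
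$$
(k+1)\,|U|\ge d\,c .
$$

**Case 3: there is a mixed edge $e$.** Choose a $k$-face $Z\supseteq e$ and distinct $(k+1)$-faces $G_1,\dots,G_b$ containing $Z$. Since $Z$ has both a red and a blue vertex, $Z\in U$.

If $G_i$ has no red facet, then all its facets through the red end of $e$ belong to $U$. Otherwise it has no blue facet, and the same holds at the blue end. Either way, by (P2), $G_i$ has at least $k$ facets other than $Z$ that belong to $U$ and contain an end of $e$. Different $G_i$ give different facets, because $G_i\cap G_j=Z$. Counting $Z$ too, we obtain $kb+1\ge c+1$ members of $U$. As $e$ was arbitrary,
$$
\text{for every mixed edge, at least } c+1 \text{ members of } U \text{ contain an end of it.} \tag{2}
$$

Keep $Z$ and the $G_i$ fixed. Take a red face and a blue face. Neither equals $Z$, so each has a vertex outside $Z$. Since $\dim Z\le d-2$, Lemma 2 gives a path between these vertices that avoids the vertices of $Z$. Its first vertex is not blue and its last is not red, so it contains a neutral vertex or a mixed edge.

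Let $S$ consist of that vertex or of the two ends of that edge, and put $s=|S|$. By (1) or (2), at least $c+s-1$ members of $U$ meet $S$.

On the other hand, each point of $S$ lies outside $Z$, and hence in at most one $G_i$. So at least $b-s$ of the $G_i$ miss $S$. Each of these contains its own member of $U\setminus\{Z\}$. Together with $Z$, this gives at least $b-s+1$ members of $U$ that miss $S$. Therefore
$$
|U|\ \ge\ (c+s-1)+(b-s+1)\ =\ c+b\ \ge\ \frac{k+1}{k}\,c . \qquad ∎
$$

## 4. Proof of Theorem 1

**Lower bounds.** By (P2), every node of $\mathcal G_k(P)$ has at least $(k+1)(d-k)\ge d$ neighbours. So the graph has enough nodes, and we need only bound its separators. For $k=d-1$ the graph is complete and has none.

Fix $b=d-k\ge2$ and induct on $k$. The case $k=0$ is Lemma 2. For $k\ge1$, apply Proposition 3 with the value of $c$ given by the induction hypothesis.

- If $b\ge3$, take $c=kb$. Since $dk\ge(k+3)k\ge(k+1)^2$, the minimum is $(k+1)/k$. Hence $|U|\ge(k+1)b$.
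- If $b=2$, take $c=d-1=k+1\le kb$. Since $dk=(k+2)k<(k+1)^2$, the minimum is $d/(k+1)$. Hence $|U|\ge d$.

**Upper bounds.** The examples are those of [1], the second in polar form.

In a $d$-simplex, two $k$-faces are adjacent exactly when they differ by exchanging one vertex. Every node therefore has degree $(k+1)(d-k)$, so $m_k(d)\le(k+1)(d-k)$.

For $k=d-2$, take the bipyramid over a $(d-1)$-simplex and delete the $d$ facets of that simplex from $\mathcal G_{d-2}$. Each remaining $(d-2)$-face contains exactly one apex, and both apices occur. No facet of the bipyramid contains both apices, so the deleted set is a separator. Thus $m_{d-2}(d)\le d$. ∎

## 5. A by-product: the case of equality

The proof of Theorem 1 is complete. The same counts also determine the extremal separators.

**Corollary 4.** *Let $P$ be a $d$-polytope and $2\le k\le d-3$. Every separator $U$ of $\mathcal G_k(P)$ with $|U|=(k+1)(d-k)$ is the set of neighbours of a single node.*

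*Proof.* Follow the proof of Proposition 3 with $c=kb$, so that $|U|=c+b$. Case 2 is impossible, because $dk>(k+1)^2$. In Case 3, at least $b-s\ge1$ of the $G_i$ miss $S$, and each contributes $k\ge2$ members of $U$ where we counted only one. This gives $|U|>c+b$, so Case 3 is impossible too.

We are therefore in Case 1, say with no red vertex. Let $A$ be a red face and $T$ a set of $k+1$ affinely independent vertices of $A$. Equality holds in the count of Case 1, so every member of $U$ contains exactly $k$ points of $T$.

A second red face would have a vertex $x\notin A$, necessarily neutral. By (P3), $x$ and any $k$ points of $T$ are affinely independent and lie in at most one $k$-face. So $x$ would lie in at most $k+1<c$ members of $U$, contradicting (1).

Hence $A$ is the only red face, and all its neighbours belong to $U$. It has at least $(k+1)b=|U|$ neighbours, so they make up all of $U$. ∎

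## References

1. C. A. Athanasiadis, *On the graph connectivity of skeleta of convex polytopes*, Discrete Comput. Geom. 42 (2009), 155–165; arXiv:0801.0939.
2. M. L. Balinski, *On the graph structure of convex polyhedra in $n$-space*, Pacific J. Math. 11 (1961), 431–434.
3. D. Hathcock and J. Yu, *On the hypergraph connectivity of skeleta of polytopes*, arXiv:2010.05053.
4. K. Lee, *Uniquely balanced polyhedral complexes are highly connected*, arXiv:2611.19866 (2026).
5. G. Pineda-Villavicencio, *A new proof of Balinski's theorem on the connectivity of polytopes*, Discrete Math. 344 (2021); arXiv:2009.04658.
6. G. T. Sallee, *Incidence graphs of convex polytopes*, J. Combin. Theory 2 (1967), 466–506.
7. R. F. Wotzlaw, *Incidence Graphs and Unneighborly Polytopes*, Ph.D. thesis, Technische Universität Berlin, 2009.
8. G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
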